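\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{A short proof of the orchard theorem for cubic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bays, Dobrowolski and Zou proved that a finite set with nearly quadratically many collinear triples on a complex cubic surface with smooth components has nearly quadratically many of them in one plane, unless the surface consists of three planes through a line. We give a short finitary proof. It rests on a linear algebra computation showing that inscribed quadrilaterals are usually rigid, and its only non-elementary combinatorial input is the simplicial partition theorem. The proof also gives a linear dependence between the exponents, and it covers every irreducible cubic surface which is not a cone.
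\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Summary of results}
A \emph{cubic surface} is the zero set $S\subseteq\P^3=\P^3(\C)$ of a squarefree cubic form. Write $R_S$ for the set of triples of distinct points of $S$ which lie on a line not contained in $S$. We give a new proof of the main theorem of \cite{BDZ}, with an explicit exponent.

\begin{theorem}\label{t:intro}
For every $\epsilon>0$ there is $N_0$ such that the following holds with $\eta=\epsilon/1000$. Let $S$ be a cubic surface whose irreducible components are smooth, other than a union of three planes through a common line. Let $A\subseteq S$ be finite, with $|A|\ge N_0$ and $|R_S\cap A^3|\ge|A|^{2-\eta}$. Then there is a plane $\pi$ with $|R_S\cap A^3\cap\pi^3|\ge|A|^{2-\epsilon}$.
\end{theorem}

This follows from Theorem~\ref{t:main}, which also allows singular irreducible surfaces and yields the version for three different sets.

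\subsection{Background and motivation}
\subsubsection{Orchard problems}
In the plane, the group law on a cubic curve produces sets with quadratically many collinear triples. Green and Tao \cite{GT} showed that for large real sets this construction is optimal. Elekes and Szab\'o \cite{ES-orchard} showed that among irreducible algebraic curves other than lines, only cubics carry such sets. Every plane section of a cubic surface is a cubic curve, and Theorem~\ref{t:intro} says that the surface has essentially no further examples.

The excluded surfaces are genuine exceptions \cite[\S3]{BDZ}. The grid $\{-1,0,1\}\times\{1,\dots,n\}^2$ lies on three parallel planes and spans on the order of $n^4$ triples of $R_S$. Only $O(n^2)$ of these lie in any one plane.

\subsubsection{Earlier proofs}
The proof in \cite{BDZ} is carried out in an ultraproduct and gives no bound on $\eta$. For reducible surfaces it uses the structure of linear approximate groups \cite{BGT}. For irreducible surfaces it uses two incidence theorems, together with a long analysis of the curves fixed by a product of four Geiser involutions. Jing and Zou \cite{JZ} gave an effective treatment of the reducible cases, with versions in positive characteristic, using $L^2$-flattening and the product theorem. Their dependence on $\epsilon$ is exponential, and they record as open the question, arising from \cite[\S6]{BDZ}, of whether it can be made linear. Theorem~\ref{t:intro} shows that over $\C$ it can.

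\subsection{Overview}
We first find a curve of degree at most $6$ containing many of the points. Following \cite{ES-groups} and \cite{BDZ}, we use Cauchy--Schwarz to find many quadrilaterals inscribed in $S$ whose vertices lie in $A$ and whose four sides each contain a third point of $A$. Lemma~\ref{l:rigid} shows that these four side points determine the quadrilateral up to boundedly many choices, unless its vertices are coplanar or the tangent planes at its vertices are concurrent. The degenerate quadrilaterals are not analysed further. A Beck-type lemma shows that they must be numerous, and this already puts many points on a plane section or a quadric section of $S$.

This handles irreducible surfaces and the union of a quadric and a plane simultaneously. For three planes, the same Beck-type lemma is applied in the affine group. In every case, B\'ezout's theorem and a computation with tangent lines then turn the curve into a plane.

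Several ingredients are adaptations of known arguments. Lemma~\ref{l:cherry} counts pairs in a common cell, as in the cell decomposition method of \cite{CEGSW} and the proximity method of \cite{SZ}, and it is a relative of Beck's theorem \cite{Beck}. Lemma~\ref{l:curves} uses the classical proof of the trisecant lemma. The affine group in \S\ref{s:planes} is a variant of the group used for three planes in \cite{BDZ,JZ}. The link between lines and small growth in that group goes back to Elekes \cite{El}; see also \cite{RS}. The energy bound of \cite{PRRW} would give Proposition~\ref{p:planes} with a better exponent, but we include a direct proof. We do not know of an earlier source for Lemma~\ref{l:rigid}.

\subsection{Outline of the paper}
In \S\ref{s:prelims} we fix notation and prove the counting lemma. In \S\ref{s:curves} we reduce the problem to finding a rich curve. Such a curve is found in \S\ref{s:planes} for three planes and in \S\ref{s:nonlinear} for all the other surfaces. The proof is completed in \S\ref{s:concl}.

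\section{Preliminaries}\label{s:prelims}
We write $U\ll V$, $V\gg U$ or $U=O(V)$ if $U\le CV$ for an absolute constant $C$; in particular, $C$ does not depend on $S$. Subscripts indicate any further dependence. We use the same letter for a point of $\P^3$ and for a vector representing it.

\subsection{Collinear triples}
Let $F$ be the cubic form defining $S$, and let $dF_x$ be its derivative at $x$. The expression $dF_x(y)$ is quadratic in $x$ and linear in $y$. For $x,y\in S$ we have $dF_x(x)=3F(x)=0$ and
\[F(\alpha x+\beta y)=\alpha\beta\bigl(\alpha\,dF_x(y)+\beta\,dF_y(x)\bigr).\]
If $(x,y,z)\in R_S$, then $F$ has three simple zeros on the line $xy$. Hence $dF_x(y)$ and $dF_y(x)$ are non-zero, and $z$ is the point
\[x\circ y:=dF_y(x)\,x-dF_x(y)\,y .\]
Moreover, a component of $S$ of degree $e$ contains exactly $e$ of $x,y,z$, and none of the three lies on two components.

A \emph{configuration} on $S$ consists of an integer $N$, a set $A\subseteq S$ with $|A|\le N$, and a non-empty set $T\subseteq R_S\cap A^3$. Its \emph{density} is $\delta:=|T|/N^2$. Any two entries of a triple determine the third, so $\delta\le1$. We put
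\[M:=\max_\Gamma|A\cap\Gamma|,\qquad \mu:=M/N,\]
where $\Gamma$ ranges over the irreducible curves in $\P^3$ of degree at most $6$. Thus $1/N\le\mu\le1$.

\begin{lemma}\label{l:prune}
In any configuration there is $T'\subseteq T$ with $|T'|\ge|T|/2$ such that a point which occurs as the $i$th entry of a triple of $T'$ does so for at least $\delta N/6$ triples of $T'$.
\end{lemma}
\begin{proof}
As long as some point occurs in some position fewer than $\delta N/6$ times, delete the triples in which it occurs there. This happens at most $3N$ times.
\end{proof}

We call this \emph{pruning} $T$.

\subsection{A Beck-type lemma}
We need the following consequence of Matou\v sek's partition theorem. The theorem itself says more, namely that the classes can be enclosed in simplices of which each hyperplane crosses few.

\begin{fact}[{\cite[Theorem~3.1]{Mat}}]\label{f:partition}
Let $D\ge2$, let $P\subseteq\R^D$ be finite, and let $s$ be an integer with $2\le s<|P|$. Then $P$ has a partition into classes of sizes in $[s,2s)$ such that, for each hyperplane, the number of classes which meet it but are not contained in it is $O_D\bigl((|P|/s)^{1-1/D}\bigr)$.
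\end{fact}

Given a finite family of sets $(B_l)_{l\in L}$, a \emph{cherry} is a triple $(l,p,p')$ with $p,p'\in B_l$. We allow $p=p'$, and we call $(p,p')$ the \emph{ends} of the cherry.

\begin{lemma}\label{l:cherry}
Let $d,k\ge1$ and $0<\theta\le1$. Let $P\subseteq\P^d(\C)$ have at most $n$ points, and let $(B_l)_{l\in L}$ be a finite family of subsets of $P$. Suppose that
\begin{enumerate}[(i)]
\item each $B_l$ lies in a hyperplane containing at most $\theta n$ points of $P$;
\item after discarding at most $\theta n^2$ cherries, at most $k$ cherries have any given ends.
\end{enumerate}
Then $\sum_l|B_l|^2\ll_{d,k}\theta^{1/(2d)}n^2$.
\end{lemma}
\begin{proof}
We may assume $\theta n\ge1$, since otherwise every $B_l$ is empty. Let $s:=\lfloor\theta n\rfloor+1\le2\theta n$. Choose an affine chart $\C^d=\R^{2d}$ containing $P$, and partition $P$ into classes $P_i$ by Fact~\ref{f:partition}. (If $|P|\le s$, use a single class.)

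Each $B_l$ meets $O_d(\theta^{1/(2d)-1})$ classes. This is trivial if there is only one class. Otherwise, the complex hyperplane in (i) has too few points of $P$ to contain a class. It is the intersection of two real hyperplanes, so any class meeting it meets one of these two without being contained in it, and Fact~\ref{f:partition} applies. By Cauchy--Schwarz,
\[\sum_l|B_l|^2\ll_d\theta^{1/(2d)-1}\sum_l\sum_i|B_l\cap P_i|^2 .\]
The double sum counts the cherries with both ends in one class. By (ii), it is at most $\theta n^2+k\cdot 2sn\le(1+4k)\theta n^2$.
\end{proof}

\section{From a curve to a plane}\label{s:curves}
In this section $S$ is any cubic surface. Besides B\'ezout's theorem, we use the standard fact that an irreducible curve of degree $e$ in $\P^3$ is the common zero set of forms of degree at most $e$, namely the equations of the cones over it.

\begin{lemma}\label{l:curves}
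Let $\Gamma_1,\Gamma_2,\Gamma_3\subseteq\P^3$ be irreducible curves of degree at most $12$, and suppose that no plane contains $\Gamma_1\cup\Gamma_2$. Then any configuration with $T\subseteq\Gamma_1\times\Gamma_2\times\Gamma_3$ has $|T|\ll N$.
\end{lemma}
\begin{proof}
Parametrise small smooth pieces of $\Gamma_1$ and $\Gamma_2$ by holomorphic maps $x(s)$ and $y(t)$ from a disc to $\C^4$, with $x\wedge\dot x$ and $y\wedge\dot y$ nowhere zero. We claim that $\Delta(s,t):=\det(x,\dot x,y,\dot y)$ is not identically zero.

Suppose that it is. Fix $s$, and let the linear forms $\lambda,\nu$ cut out the tangent line to $\Gamma_1$ at $x(s)$. Up to a non-zero constant, $\Delta(s,\cdot)$ is the Wronskian of $\lambda(y(t))$ and $\nu(y(t))$. These two functions are therefore linearly dependent, so some plane contains both $\Gamma_2$ and this tangent line. In particular $\Gamma_1$ is not a line, and by symmetry neither is $\Gamma_2$. But then $\Gamma_2$ lies in only one plane. That plane contains every $x(s)$ and hence $\Gamma_1$, a contradiction.

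Write $z:=x\circ y=\alpha x+\beta y$. Since $T\ne\emptyset$, neither $\alpha$ nor $\beta$ vanishes identically on $\Gamma_1\times\Gamma_2$, so we can choose $(s,t)$ with $\alpha\beta\Delta\ne0$. Modulo $\langle x,y\rangle$ we have $\partial_sz\equiv\alpha\dot x$ and $\partial_tz\equiv\beta\dot y$, so $z,\partial_sz,\partial_tz$ are linearly independent. The points $x\circ y$ thus sweep out a surface, and do not all lie on $\Gamma_3$.

Hence there is a form $g$ of degree at most $12$ which vanishes on $\Gamma_3$, such that $G(x,y):=g(x\circ y)$ is non-zero at some $(x_0,y_0)\in\Gamma_1\times\Gamma_2$. By B\'ezout, all but $O(1)$ points $x\in\Gamma_1$ have $G(x,y_0)\ne0$, and for each such $x$ there are $O(1)$ points $y\in\Gamma_2$ with $G(x,y)=0$. As $G(x,y)=0$ for all $(x,y,z)\in T$, we get $|T|\ll N$.
\end{proof}

\begin{proposition}\label{p:plane}
Consider a configuration of density $\delta$ in which the first entries of the triples all lie on an irreducible curve $\Gamma_1$ of degree at most $6$. Then some plane contains $\gg\delta^8N^2$ triples of $T$.
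\end{proposition}
\begin{proof}
Prune $T$, and let $z_0$ be the third entry of a remaining triple. At least $\delta N/6$ triples $(x,y,z_0)$ remain, and their second entries $y=x\circ z_0$ are distinct. The rational map $x\mapsto x\circ z_0$ is given by quadratic forms, so these points $y$ lie on an irreducible curve $\Gamma_2$ of degree at most $12$. Each of them is the second entry of at least $\delta N/6$ triples. Therefore
\[T_2:=T\cap(\Gamma_1\times\Gamma_2\times S)\quad\text{satisfies}\quad|T_2|\gg\delta^2N^2 .\]
Repeating this for $T_2$, with the second and third entries interchanged, gives an irreducible curve $\Gamma_3$ of degree at most $12$ such that $\gg\delta^4N^2$ triples lie in $\Gamma_1\times\Gamma_2\times\Gamma_3$.

If a plane contains $\Gamma_1\cup\Gamma_2$, then it contains every triple of $T_2$, and we are done. Otherwise Lemma~\ref{l:curves} gives $\delta^4N^2\ll N$. Then $\delta^8N^2\ll1$, and a plane through a single triple suffices.
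\end{proof}

\section{The case of three planes}\label{s:planes}

\begin{proposition}\label{p:planes}
If $S$ is a union of three planes with no common line, then every configuration on $S$ satisfies $\mu\gg\delta^{40}$.
\end{proposition}
\begin{proof}
Choose coordinates in which $F$ is the product of the first three coordinates. Each triple has one point on each plane. Reordering the entries of each triple, which costs at most a factor $6$ in $\delta$, we may assume that every $(x,y,z)\in T$ has the form
\[x=[0:1:-u_1:t_1],\qquad y=[-u_2:0:1:t_2],\qquad z=[1:-u_3:0:t_3],\]
with all $u_i\ne0$. The first and third coordinates force the linear relation between these vectors to be $x+u_1y+u_1u_2z=0$. Thus
\[u_1u_2u_3=1,\qquad t_1+u_1t_2+u_1u_2t_3=0 .\]
Identify each point with the affine map $\tau\mapsto u_i\tau+t_i$, of \emph{slope} $u_i$. The two equations say that $xyz=1$ in the affine group. Let $X,Y,Z$ be the sets of first, second and third entries. Points of one plane with a given slope are collinear, so each of $X,Y,Z$ has at most $M$ elements of any given slope.

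\smallskip\noindent\textbf{Step 1: many pairs from $X$ span few lines.}
For $x\in X$, let $Y_x$ and $Z_x$ be the sets of second and third entries of the triples starting with $x$. Both have size equal to the number of these triples, so $\sum_x|Y_x\times Z_x|\ge\delta^2N^3$. Since the sets $Y_x\times Z_x$ lie in a set of size at most $N^2$, Cauchy--Schwarz gives
\[\sum_{x,x'\in X}|Y_x\cap Y_{x'}|\,|Z_x\cap Z_{x'}|\ge\delta^4N^4 .\]
Put $\kappa:=\delta^4/2$, and call $(x,x')$ \emph{good} if both intersections have size at least $\kappa N$. The other pairs contribute at most $\kappa N^4$ to the sum, so at least $\kappa N^2$ pairs are good.

For a good pair, let $g:=x^{-1}x'$ and $h:=x'x^{-1}$. Each $z\in Z_x\cap Z_{x'}$ gives an equation $xy=x'y'$, and so a different representation $g=yy'^{-1}$ with $y,y'\in Y$. Hence $g$ takes at most $N^2/(\kappa N)=N/\kappa$ values. Likewise, each $y\in Y_x\cap Y_{x'}$ gives an equation $zx=z'x'$, and so a different representation $h=z'^{-1}z$ with $z,z'\in Z$. Now $h$ has the same slope as $g$, and at most $MN$ pairs $(z,z')$ produce that slope. So for each $g$ there are at most $M/\kappa$ values of $h$.

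If $x$ and $x'$ have different slopes, then $g$ and $h$ have unique fixed points $q$ and $q'$, and $x(q)=x'(q)=q'$. The line through $x$ and $x'$ is then $\{(u,t):uq+t=q'\}$, which is determined by $(g,h)$. So the good pairs with different slopes span a set $L$ of at most $MN/\kappa^2$ lines. At most $MN$ pairs have equal slopes, so the sets $B_l:=X\cap l$ satisfy
\begin{equation}\label{e:lower}
\sum_{l\in L}|B_l|^2\ge(\kappa-\mu)N^2 .
\end{equation}

\smallskip\noindent\textbf{Step 2: counting cherries.}
Put $\theta:=2\mu^{1/2}/\kappa$, so that $\theta\ge\mu$. If $\theta>1$, then $\mu\gg\delta^8$ and we are done. Otherwise we apply Lemma~\ref{l:cherry} to $X\subseteq\P^2$, with $n=N$ and $k=1$. Condition (i) holds because $M\le\theta N$.

For (ii), two distinct points lie on only one line, so it is enough to discard the cherries with $p=p'$. Since $|B_l|\ge2$, we have $\sum_l|B_l|^2\le2\sum_l|B_l|(|B_l|-1)\le2N^2$. The number discarded is therefore
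\[\sum_l|B_l|\le(2|L|)^{1/2}N\le\theta N^2 .\]
The lemma and \eqref{e:lower} give $\kappa\ll\mu+\theta^{1/4}\ll\theta^{1/4}$. Hence $\mu\gg\kappa^{10}\gg\delta^{40}$.
\end{proof}

\section{The case of a non-linear component}\label{s:nonlinear}

\subsection{Rigidity of quadrilaterals}
Call a quadruple $(x_1,x_2,x_3,x_4)\in S^4$ \emph{degenerate} if the vectors $x_i$ are linearly dependent, or if the linear forms $dF_{x_i}$ are linearly dependent. Indices are taken modulo $4$.

\begin{lemma}\label{l:rigid}
For any cubic surface $S$ and any $z_1,\dots,z_4\in S$, there are $O(1)$ non-degenerate quadruples such that $(x_i,x_{i+1},z_i)\in R_S$ for all $i$.
\end{lemma}
\begin{proof}
These quadruples lie in the subset $W$ of $(\P^3)^4$ defined by the equations
\[F(x_i)=0,\qquad x_i\wedge x_{i+1}\wedge z_i=0\qquad(i\in\Z/4\Z).\]
By B\'ezout, $W$ has $O(1)$ isolated points. So it suffices to show that at each of our quadruples the linearised equations have only the trivial solution.

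A tangent vector to $(\P^3)^4$ is given by vectors $v_i\in\C^4$, with $v_i$ taken modulo $x_i$. The $x_i$ form a basis, so we may write $v_i=\sum_hv_{ih}x_h$. Put $a_{ij}:=dF_{x_i}(x_j)$. Then $a_{ii}=0$, and $a_{ij}\ne0$ when $j=i\pm1$.

For $j=i\pm1$, the given point on the side $x_ix_j$ is $z=a_{ji}x_i-a_{ij}x_j$. The linearised equation $v_i\wedge x_j\wedge z+x_i\wedge v_j\wedge z=0$ becomes $(a_{ji}v_i-a_{ij}v_j)\wedge x_i\wedge x_j=0$, that is,
\begin{equation}\label{e:side}
a_{ji}v_{ih}=a_{ij}v_{jh}\qquad(h\ne i,j).
\end{equation}
Define scalars $\sigma_i$ and a linear form $\lambda$ by
\[v_{i,i+2}=a_{i,i-1}\,a_{i,i+1}\,\sigma_i,\qquad\lambda:=\sum_i\sigma_i\,dF_{x_i}.\]
Fix $i$, let $j$ and $k$ be its two neighbours, and let $m=i+2$. The neighbours of $j$ are $i$ and $m$, so $v_{jk}=a_{ji}a_{jm}\sigma_j$. Similarly $v_{kj}=a_{ki}a_{km}\sigma_k$. By \eqref{e:side} and the definition of $\sigma_i$,
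\begin{equation}\label{e:v}
v_{ik}=a_{ij}a_{jm}\sigma_j,\qquad v_{ij}=a_{ik}a_{km}\sigma_k,\qquad v_{im}=a_{ij}a_{ik}\sigma_i .
\end{equation}
The linearisation of $F(x_i)=0$ now reads
\begin{align*}
0=dF_{x_i}(v_i)&=a_{ik}v_{ik}+a_{ij}v_{ij}+a_{im}v_{im}\\
&=a_{ij}a_{ik}\,(\sigma_ja_{jm}+\sigma_ka_{km}+\sigma_ia_{im})=a_{ij}a_{ik}\,\lambda(x_m),
\end{align*}
where the last equality uses $a_{mm}=0$. As $i$ is arbitrary, $\lambda$ vanishes on a basis, so $\lambda=0$. The forms $dF_{x_i}$ are independent, so every $\sigma_i$ is zero. By \eqref{e:v}, each $v_i$ is a multiple of $x_i$, as required.
\end{proof}

\subsection{Counting quadrilaterals}
We say that $S$ is a \emph{cone} if there is $p\ne0$ such that $dF_x(p)=0$ for all $x\in\C^4$. In that case $F$ is invariant under translation by $p$, so $p$ is a singular point of $S$. A smooth cubic surface is therefore not a cone. A union of three planes is a cone, so all its quadruples are degenerate; this is why it needed a separate argument.

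\begin{proposition}\label{p:nonlinear}
Suppose that $S$ is irreducible and not a cone, or that $S$ is the union of a smooth quadric and a plane. Then every configuration on $S$ satisfies $\mu\gg\delta^{120}$.
\end{proposition}
\begin{proof}
Let $V$ be the component of $S$ of degree at least $2$, and let $X$ be the set of points of $A$ which lie on $V$ and on no other component. Every triple has at least two entries in $X$. Reordering each triple, which costs at most a factor $6$ in $\delta$, we may assume $T\subseteq X\times X\times A$.

\smallskip\noindent\textbf{Step 1: at most $36MN^3$ quadruples in $X^4$ are degenerate.}
We use two observations.
\begin{enumerate}[(a)]
\item A plane through a point of $X$ contains at most $3M$ points of $A$. Indeed, it is not a component of $S$, so it meets $S$ in a curve of degree at most $3$.
\item For $p\ne0$, at most $6M$ points $x\in X$ satisfy $dF_x(p)=0$. For this it suffices that the quadratic form $x\mapsto dF_x(p)$ does not vanish on $V$, since it then cuts out a curve of degree at most $6$. If $V=S$, the form is non-zero and $V$ is an irreducible cubic. If $F=Q\ell$ with $V=\{Q=0\}$ smooth, then on $V$ the form equals $\ell(x)\,dQ_x(p)$, a product of two non-zero linear forms in $x$.
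\end{enumerate}
If the $x_i$ are dependent, then one of them lies in the span of the other three. Given those three, it has at most $3M$ possible values by (a). If the $dF_{x_i}$ are dependent, then one of them lies in the span of the other three. Given those three, choose $p\ne0$ in their common kernel; the remaining point then has at most $6M$ possible values by (b). The total is at most $4(3M+6M)N^3$.

\smallskip\noindent\textbf{Step 2: counting cherries.}
For $x,x'\in X$, let
\[B_{x,x'}:=\{(z,z')\in A^2:\ (x,y,z),(x',y,z')\in T\text{ for some }y\}.\]
Here $y$ and $(z,z')$ determine each other. Applying Cauchy--Schwarz twice gives $\sum|B_{x,x'}|\ge\delta^2N^3$ and then $\sum|B_{x,x'}|^2\ge\delta^4N^4$. Hence
\begin{equation}\label{e:quads}
\sum_{x\ne x'}|B_{x,x'}|^2\ge\delta^4N^4-N^3 .
\end{equation}
Put $\theta:=36\mu$; we may assume $\theta\le1$. We apply Lemma~\ref{l:cherry} to the family $(B_{x,x'})_{x\ne x'}$, with $n=N^2$ and with $P=A^2$ placed in $\P^{15}$ by the Segre embedding.

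If $(z,z')\in B_{x,x'}$, then $x,x',z,z'$ lie on two lines through $y$, so
\[\det(x,x',z,z')=0 .\]
For $x\ne x'$ this is a non-trivial bilinear equation in $(z,z')$, and so defines a hyperplane in $\P^{15}$. It has at most $MN$ solutions in $A^2$ with $z$ on the line $xx'$, and at most $3MN$ others by (a). This gives (i).

A cherry consists of $(x,x')$ and two elements of $B_{x,x'}$, so it is specified by a quadruple $(x,y,x',y')\in X^4$. Its ends record the third points of $S$ on the four sides $xy$, $yx'$, $x'y'$ and $y'x$. Discard the cherries whose quadruple is degenerate; by Step 1 there are at most $\theta n^2$ of them. By Lemma~\ref{l:rigid}, only $O(1)$ of the rest have any given ends. This gives (ii).

The lemma and \eqref{e:quads} yield $\delta^4\ll\mu^{1/30}+1/N\ll\mu^{1/30}$.
\end{proof}

\section{Concentration on a plane}\label{s:concl}

\begin{theorem}\label{t:main}
Let $S$ be an irreducible cubic surface which is not a cone, or the union of a smooth quadric and a plane, or the union of three planes with no common line. Let $A\subseteq S$ have at most $N$ points, and let $T\subseteq R_S\cap A^3$ have size $\delta N^2>0$. Then some plane $\pi$ satisfies
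\[|T\cap\pi^3|\gg\delta^{968}N^2 .\]
\end{theorem}
\begin{proof}
Prune $T$ to obtain $T'$, and let $A'$ be the set of points occurring in $T'$. Apply Proposition~\ref{p:planes} or Proposition~\ref{p:nonlinear} to $A'$ and $T'$, with the same $N$. We obtain an irreducible curve $\Gamma$ of degree at most $6$ containing $\gg\delta^{120}N$ points of $A'$. At least a third of these points occur in a common position in $T'$, and by symmetry we may assume it is the first. Each of them occurs there at least $\delta N/6$ times, so $\gg\delta^{121}N^2$ triples have their first entry on $\Gamma$. Now apply Proposition~\ref{p:plane} to these triples, noting that $8\cdot121=968$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:intro}]
Theorem~\ref{t:main} covers every surface in the statement. Take $N=|A|$ and $T=R_S\cap A^3$, so that $\delta\ge N^{-\epsilon/1000}$. Then some plane contains $\gg N^{2-0.968\epsilon}$ triples of $T$. This exceeds $N^{2-\epsilon}$ once $N$ is large in terms of $\epsilon$ alone.
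\end{proof}

\begin{remark}
The asymmetric statement in \cite[\S6]{BDZ}, for three sets $A_1,A_2,A_3$ of equal size, follows in the same way. Take $A=A_1\cup A_2\cup A_3$, $N=3|A_1|$ and $T=R_S\cap(A_1\times A_2\times A_3)$.
\end{remark}

\begin{remark}
We have not tried to optimise the exponent $968$. Whether one can take $\eta=\epsilon/2$ in Theorem~\ref{t:intro}, as asked in \cite[\S6]{BDZ}, is not settled here.
\end{remark}

\end{document}
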